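\documentclass[11pt]{article}
\usepackage{times,amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\med}{\operatorname*{median}}

\begin{document}

\begin{center}
{\Large\bf Efficient and adaptive estimation of dynamics of monotone trajectories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider the estimation of the gradient function $g$ in the equation $X'=g(X)$ from $n$ noisy observations of one monotone trajectory. Paul, Peng and Burman obtained the rate $n^{-2p/(2p+3)}$ under squared $L^2$ loss on a trimmed range, for smoothness $p\ge4$. We find the exact asymptotic minimax risk, including the constant, on the whole range of the trajectory and for Sobolev classes of every real order $p>0$. One estimator attains it in all cases, without knowledge of the class, the design density or the noise density. The noise needs only finite variance and finite Fisher information. For $p>1/2$ the function $g$ need not be bounded away from zero. For $p\le1/2$ such a bound is indispensable, since without it no estimator is uniformly consistent.
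\end{abstract}

\section{Introduction}

Growth curves and many other monotone processes can be described by saying how fast the state moves at each level that it reaches. This leads to the autonomous equation $X'(t)=g(X(t))$ with an unknown gradient function $g$. Recovering $g$ from noisy values of $X$ is ill-posed, because it involves a derivative. It is also nonlinear, because the points at which $g$ is evaluated depend on $g$.

Paul, Peng and Burman (2016) fitted a spline model for $g$ by nonlinear least squares. We refer to the arXiv version of their paper. They assume that $g$ is positive and $p$ times continuously differentiable, and that the noise is sub-Gaussian. When the number of basis functions is chosen according to $p$, they show that a local minimizer has integrated squared error $O_P(n^{-2p/(2p+3)})$ for $p\ge4$, with an extra logarithm for $p=3$. The error is measured after a fixed portion has been removed from each end of the trajectory. They also give a lower bound of the same order for uniformly Lipschitz estimators.

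Later work concerns rates in more general models. Sch\"otz (2024) treats $d$-dimensional systems and H\"older classes of integer order $p$. Under suitable sampling schemes he obtains the rate $n^{-2p/(2p+2+d)}$, up to a logarithm in the case of few long trajectories. Sch\"otz and Siebel (2024) prove lower bounds of this order for $p\ge1$, with no restriction on the estimator. Rates for other nonlinear inverse problems are given by Ray and Schmidt-Hieber (2016) and Nickl, van de Geer and Wang (2020), among others. Thus the exponent cannot be improved. To our knowledge, the constant has not been determined for any $p$.

Our contributions are as follows. First, we show that the minimax risk in a Sobolev neighborhood of a smooth positive $g$, of order $p$ and squared radius $Q$, is asymptotically
\[
\frac13\{(2p+3)Q\}^{\frac{3}{2p+3}}
\left\{\frac{p}{\pi(p+3)\,nI_\varepsilon}\int_0^1\frac{X'(t)^4}{f(t)}\,dt\right\}^{\frac{2p}{2p+3}}.
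\]
Here $f$ is the design density and $I_\varepsilon$ is the Fisher information of the noise. The result holds for every real $p>0$, in expectation and without trimming, and it also gives the exact global minimax risk. Second, we construct one estimator that attains these bounds for all $p$, $Q$, $f$ and noise densities. At each fixed $g$ satisfying the assumptions of Paul, Peng and Burman, its risk is $o(n^{-2p/(2p+3)})$. Third, we show that a positive lower bound on $g$ can be dispensed with if and only if $p>1/2$.

The closest results on constants concern regression and linear inverse problems. They start with Pinsker (1980). Golubev and Nussbaum (1990), Golubev (1991), Efromovich (1996) and Efromovich and Pinsker (1996) developed local bounds and extended the theory to non-Gaussian and heteroscedastic noise. Adaptation by blockwise shrinkage is due to Efromovich and Pinsker (1984); see Cavalier and Tsybakov (2002) for inverse problems. We use these ideas, together with soft thresholding (Donoho, 1995), medians of means (Nemirovsky and Yudin, 1983), aggregation on a held-out sample (Nemirovski, 2000) and one-step correction (Bickel, 1982). The van Trees inequality has been used for Pinsker bounds before, for instance by Galtchouk and Pergamenshchikov (2010). Liu, Chang and Hu (2026) use one-step estimators, and alternatives defined by perturbing the solution, to obtain rates for functionals in the Darcy problem. The work specific to our problem is to show that the nonlinearity does not affect the constant, even when $g$ is discontinuous or has zeros.

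Section \ref{sec:model} describes the model and the estimator. Section \ref{sec:theory} states the results and Section \ref{sec:proofs} proves them. Section \ref{sec:discussion} discusses consequences and limitations. Three auxiliary results are proved in the Appendix.

\section{Model}\label{sec:model}

The trajectory is an absolutely continuous solution of
\begin{equation}\label{eq:ode}
X'(t)=g(X(t)),\qquad X(0)=x_0,\qquad t\in[0,1],
\end{equation}
and we observe
\[
Y_i=X(t_i)+\varepsilon_i,\qquad 0\le t_1\le\dots\le t_n\le1 .
\]
The function $g$ takes values in $[c_0,c_1]$, where $0\le c_0<c_1<\infty$. It is defined on a compact interval $D\supset[x_0,x_0+c_1]$. The risk of an estimator $\tilde g$ is measured on the whole range $D_g=[X(0),X(1)]$:
\[
\mathcal R_n(\tilde g,g)=\E\int_{D_g}(\tilde g(x)-g(x))^2\,dx .
\]

Write $p=\nu+s$, with $\nu$ an integer and $0\le s<1$. For an interval $K$, let $|v|_{p,K}^2=\int_K(v^{(\nu)})^2$ if $s=0$, and otherwise
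\[
|v|_{p,K}^2=\gamma_s\int_K\!\int_K\frac{(v^{(\nu)}(x)-v^{(\nu)}(y))^2}{|x-y|^{1+2s}}\,dx\,dy,
\qquad \gamma_s^{-1}=\int_\R\frac{|\exp(\ii z)-1|^2}{|z|^{1+2s}}\,dz .
\]
With this normalization, $|v|_{p,\R}^2=(2\pi)^{-1}\int|\omega|^{2p}|\mathcal Fv(\omega)|^2d\omega$, where $\mathcal F$ is the Fourier transform. For $g_*\in C^\infty(D)$ and $Q>0$, define
\[
\mathcal G(g_*,Q)=\{g\in H^p(D):\ c_0\le g\le c_1,\ |g-g_*|_{p,D}^2\le Q\}.
\]
When $p>1/2$ we take $g$ continuous. If $g$ has zeros, (\ref{eq:ode}) may have several solutions. Suprema over $g$ are then taken over all of these as well.

We now describe the estimator. It rests on the identity
\begin{equation}\label{eq:identity}
\int g(x)\phi(x)\,dx=\Phi(\phi;X):=\int_0^1X'(t)^2\phi(X(t))\,dt ,
\end{equation}
valid for bounded $\phi$ supported in $D_g$. We linearize the right side around an initial estimate of $X$, and then shrink in the frequency domain of the state variable.

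Put $L=\lceil(\log n)^2\rceil$ and $\eta=\exp(-\sqrt{\log n})$. Split the sample into $\mathcal S_l=\{i:i\equiv l \bmod L^2\}$, $1\le l\le2L$, and the set $\mathcal S_0$ of the remaining indices. Divide $[0,1]$ into $\lceil\sqrt n/L\rceil$ bins of equal length $w$. Given numbers $z_i$, let $[z_i]_l$ be the step function whose value on a bin is the average of the $z_i$ with $i\in\mathcal S_l$ and $t_i$ in that bin. Empty averages are zero. Let $\st(y,\lambda)=\operatorname{sign}(y)(|y|-\lambda)_+$.

\medskip\noindent{\it Step 1: initial estimator.}
For each sufficiently large integer $r$, Cohen, Daubechies and Vial (1993) construct an orthonormal basis $\{\psi_{jk}\}_{j\ge j_0}$ of $L^2[0,1]$, consisting of $C^2$ functions, with the following properties for some constant $C_r\ge2^{j_0}$. Level $j$ has at most $C_r2^j$ elements, and $\|\psi_{jk}^{(m)}\|_\infty\le C_r2^{j(m+1/2)}$ for $m\le2$. Each $\psi_{jk}$ is supported in an interval $J_{jk}\subset[0,1]$ of length at most $C_r2^{-j}$. No point lies in more than $C_r$ intervals of one level. For $j>j_0$, $\psi_{jk}$ is orthogonal to all polynomials of degree less than $r$. (Level $j_0$ holds the scaling functions.) We use the largest $r\le n$ with $C_r\le\log n$, so that $r\to\infty$. Define
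\[
\bar X=\sum_{2^j\le n^{1/3}}\sum_k\st\Big(\med_{1\le l\le L}\int_0^1\psi_{jk}\,[Y_i]_l\,dt,\ \frac{L^2}{\sqrt n}\Big)\psi_{jk}.
\]
Let $\bar T(x)$ be the smallest minimizer of $t\mapsto|\bar X(t)-x|$, and put $\bar g(x)=\bar X'(\bar T(x))$.

\medskip\noindent{\it Step 2: linearization.}
Fix a smooth $\chi_0:\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set
\[
\chi(x)=\chi_0\Big(\frac{x-\bar X(0)}\eta\Big)\chi_0\Big(\frac{\bar X(1)-x}\eta\Big),\qquad
\Lambda_\phi=-2\bar X''\phi(\bar X)-\bar X'^2\phi'(\bar X).
\]
Let $\Omega_{-1}=0$ and $\Omega_b=\eta^{-4}(1+1/L)^b$ for $0\le b\le B$, where $B$ is the largest index with $\Omega_B\le\eta^2n^{1/3}$. Let $\mathcal H_b$ be the space of real functions in $L^2(\R)$ whose Fourier transforms vanish outside the band $\Omega_{b-1}<|\omega|\le\Omega_b$. Define $P_b\in\mathcal H_b$ and a linear map $A_b:L^2[0,1]\to\mathcal H_b$ by
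\[
\langle P_b,e\rangle=\Phi(\chi e;\bar X),\qquad
\langle A_bv,e\rangle=\int_0^1\Lambda_{\chi e}\,v\,dt,\qquad e\in\mathcal H_b .
\]
Fix a sequence $\zeta_1,\zeta_2,\ldots$ in $C_c^\infty(\R)$ that is dense in $C_c^1(\R)$ for the norm $\|\zeta\|_\infty+\|\zeta'\|_\infty$. Let
\[
\mathcal V_b=\operatorname{span}\big\{P_b,\ A_b1,\ A_b[\zeta_m(Y_i-\bar X(t_i))]_0:\ 1\le m\le L\big\},
\]
and let $\{e_{bm}\}_m$ be the orthonormal basis of $\mathcal V_b$ given by the Gram--Schmidt procedure.

\medskip\noindent{\it Step 3: shrinkage.}
With $\tau_b=\eta\,\Omega_b^{3/2}n^{-1/2}$, put
\[
y_{bm}=\med_{L<l\le2L}\big\langle P_b+A_b[Y_i-\bar X(t_i)]_l,\ e_{bm}\big\rangle,\qquad
\hat\theta=\sum_{b,m}\st(y_{bm},\tau_b)\,e_{bm}.
\]
The estimator $\hat g$ is $\hat\theta+(1-\chi)\bar g$, truncated to $[0,L]$. For the finitely many $n$ for which these steps are undefined, put $\hat g=0$.

\medskip
The estimator is a function of the pairs $(t_i,Y_i)$ alone. Step 3 estimates the projection of $\chi g$ onto each $\mathcal V_b$. This one operation selects both the amount of shrinkage and the transformation of the residuals.

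\section{Efficiency}\label{sec:theory}

\subsection{Assumptions}

\begin{itemize}
\item[{\bf A1}] Either $p>1/2$ (Case I), or $0<p\le1/2$ and $c_0>0$ (Case II).
\item[{\bf A2}] There is a distribution $F$ on $[0,1]$, with a measurable density $f$ bounded away from $0$ and $\infty$, such that $\sup_t|n^{-1}\#\{i:t_i\le t\}-F(t)|\le n^{-1/2}\log n$ for large $n$.
\item[{\bf A3}] The $\varepsilon_i$ are i.i.d.\ with mean zero and finite variance. They have an absolutely continuous density $f_\varepsilon$ with $I_\varepsilon=\int f_\varepsilon'^2/f_\varepsilon<\infty$.
\end{itemize}

Condition {\bf A2} holds for a regular grid. For an ordered i.i.d.\ sample from $f$, it fails with probability at most $2\exp(-2\log^2n)$ (Massart, 1990). Our bounds are uniform over designs satisfying {\bf A2}, $\hat g$ is bounded by $L$, and the prior in the lower bound depends on the design only through $f$. Hence, by conditioning, the results also hold for such random designs when they are independent of the noise. For Gaussian noise, $1/I_\varepsilon$ is the variance.

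\subsection{Exact asymptotic risk}

Define
\[
V(g)=\frac1{I_\varepsilon}\int_0^1\frac{X'(t)^4}{f(t)}\,dt,\qquad
\Gamma(Q,V)=\frac13\{(2p+3)Q\}^{\frac3{2p+3}}\Big\{\frac{pV}{\pi(p+3)}\Big\}^{\frac{2p}{2p+3}} .
\]

\begin{theorem}\label{thm:upper}
Suppose that {\bf A1}--{\bf A3} hold. For every $g_*\in C^\infty(D)$ and $Q>0$,
\[
\limsup_{n\to\infty}\ \sup_{g\in\mathcal G(g_*,Q)}\Big\{n^{\frac{2p}{2p+3}}\mathcal R_n(\hat g,g)-\Gamma(Q,V(g))\Big\}\le0 .
\]
\end{theorem}

The next result shows that this bound cannot be lowered, even locally. Infima are taken over all estimators, which may depend on $x_0$, the class, $f$ and $f_\varepsilon$.

\begin{theorem}\label{thm:lower}
Suppose that {\bf A1}--{\bf A3} hold, and let $g_*\in C^\infty(D)$ satisfy $c_0<g_*<c_1$. For every $Q>0$ and $\rho>0$,
\[
\liminf_{n\to\infty}\ \inf_{\tilde g}\ \sup_{g\in\mathcal G(g_*,Q),\ \|g-g_*\|_\infty\le\rho}
n^{\frac{2p}{2p+3}}\mathcal R_n(\tilde g,g)\ge\Gamma(Q,V(g_*)).
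\]
\end{theorem}

By Gronwall's lemma, $V(g)\to V(g_*)$ as $\|g-g_*\|_\infty\to0$. So the two bounds agree as $\rho\downarrow0$.

\begin{corollary}\label{cor:global}
Suppose that {\bf A1}--{\bf A3} hold.
\begin{itemize}
\item[(i)] For the class $\mathcal G(0,Q)=\{g:c_0\le g\le c_1,\ |g|_{p,D}^2\le Q\}$,
\[
\lim_{n\to\infty}n^{\frac{2p}{2p+3}}\inf_{\tilde g}\sup_{g\in\mathcal G(0,Q)}\mathcal R_n(\tilde g,g)
=\Gamma\Big(Q,\ \frac{c_1^4}{I_\varepsilon}\int_0^1\frac{dt}{f(t)}\Big),
\]
and $\hat g$ attains this limit.
\item[(ii)] For each fixed $g\in H^p(D)$ with $c_0\le g\le c_1$, we have $\mathcal R_n(\hat g,g)=o(n^{-2p/(2p+3)})$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), use $X'\le c_1$ in Theorem \ref{thm:upper}, and apply Theorem \ref{thm:lower} with constant functions $g_*\uparrow c_1$. For (ii), smooth functions are dense in $H^p(D)$, so Theorem \ref{thm:upper} applies with arbitrarily small $Q$.
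\end{proof}

Condition {\bf A1} excludes only the case $p\le1/2$, $c_0=0$. This exclusion is necessary.

\begin{theorem}\label{thm:impossible}
Let $0<p\le1/2$ and $c_0=0$, and suppose that {\bf A3} holds. For every $Q>0$, every $n$ and every design,
\[
\inf_{\tilde g}\sup_{g}\mathcal R_n(\tilde g,g)\ge c_1^3/32 ,
\]
where the supremum is over the smooth, strictly positive elements of $\mathcal G(0,Q)$.
\end{theorem}

\subsection{Initial estimator}

From now on, $h=n^{-1/(2p+3)}$. Constants $C$ may depend on the fixed quantities of the problem, but not on $n$, on $g$ or on the design points. All $o(\cdot)$ terms are uniform in the same sense, and $n$ is taken large. We write $a\preceq b$ if $a\le C(\log n)^Cb$. We will often use that, for every $c>0$,
\[
n^{-c}=o(\eta),\qquad \eta^c(\log n)^C=o(1),\qquad n^{-1/3}=o(\eta^ch).
\]

\begin{proposition}\label{prop:pilot}
Suppose that {\bf A1}--{\bf A3} hold and $g\in\mathcal G(g_*,Q)$. Put $\delta=X-\bar X$. There is an event $\mathcal E$, determined by the subsamples $\mathcal S_1,\ldots,\mathcal S_L$ and of probability at least $1-n\exp(-L/8)$, on which the following hold.
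\begin{itemize}
\item[(i)] $\|\delta\|_\infty\preceq\min(n^{-1/3},h^{p+1/2})$, $\ \|\delta\|_2\preceq h^{p+1}$ and $\|\delta'\|_2\preceq h^p$.
\item[(ii)] $\|\bar X'\|_\infty+\|\delta'\|_\infty\preceq1$ and $\|\bar X''\|_2\preceq n^{(1-p)_+/3}$. In particular, $h\|\bar X''\|_2\preceq n^{-c}$ for some $c=c(p)>0$.
\item[(iii)] In Case II, $\|\delta'\|_4^2\preceq n^{-p/3}$.
\item[(iv)] $\|\bar g-g\|_{L^2(S)}=o(h^p)$, uniformly over measurable $S\subset D_g$ with $|S|\le6\eta$.
\end{itemize}
\end{proposition}

The proof is in Appendix B. Part (iv) is what makes trimming unnecessary.

\section{Proofs}\label{sec:proofs}

For the upper bound, we show that the error of linearization is negligible in each band. We then show that $\hat\theta$ does as well as the best element of $\bigoplus_b\mathcal V_b$, and that this space contains a Pinsker filter applied to nearly efficient estimates. For the lower bound, we perturb the inverse function of the trajectory.

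We begin with some elementary facts. Let $n_l(t)$ be the number of $i\in\mathcal S_l$ with $t_i$ in the bin of $t$. By the Cauchy--Schwarz inequality on each bin, independent variables $z_i$ with variances at most $v$ satisfy
\begin{equation}\label{eq:var}
\operatorname{Var}\int_0^1\Lambda\,[z_i]_l\,dt\le v\int_0^1|\Lambda(t)|^2\frac{w}{n_l(t)}\,dt
\end{equation}
for real or complex $\Lambda\in L^2[0,1]$. By {\bf A2}, a bin $J$ contains $nF(J)(1+o(1))$ design points, and their indices are consecutive. Hence $w/n_l\le CL^2/n$ for $l\ge1$. Also $nw/n_0$ is bounded, and it tends to $1/f$ in $L^1$ by Lebesgue's differentiation theorem.

If each of $L$ independent variables is within $\lambda$ of $\mu$ with probability at least $3/4$, then their median is within $\lambda$ of $\mu$ with probability at least $1-\exp(-L/8)$, by Hoeffding's inequality. Also, for $\lambda,\lambda'\ge0$,
\begin{equation}\label{eq:soft}
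|y-\mu|\le\lambda+\lambda'\quad\Longrightarrow\quad|\st(y,\lambda)-\mu|\le\min(|\mu|,2\lambda)+\lambda' .
\end{equation}
For $\lambda'=0$ this holds because $\st(y,\lambda)$ lies between $0$ and $\mu$ and within $\lambda$ of $y$. The general case follows since $\st(\cdot,\lambda)$ is $1$-Lipschitz.

Finally, for $V>0$ let $\kappa=\kappa(Q,V)=\{\pi(p+3)(2p+3)Q/(pV)\}^{1/(2p+3)}$. Direct integration gives
\begin{align}
Q&=\frac{V\kappa^{2p+3}}\pi\int_0^1y^{p+2}(1-y^p)\,dy,\label{eq:Q}\\
\Gamma(Q,V)&=\frac{V\kappa^3}\pi\int_0^1y^2(1-y^p)\,dy
=Q\kappa^{-2p}+\frac{V\kappa^3}\pi\int_0^1y^2(1-y^p)^2dy .\label{eq:Gamma}
\end{align}

\subsection*{Proof of Theorem \ref{thm:upper}}

We condition on $\mathcal S_1,\ldots,\mathcal S_L$ and work on $\mathcal E$. Since $\|\delta\|_\infty\le\eta/2$, the support of $\chi$ lies in $D_g$, at distance at least $\eta/2$ from its endpoints. The set $S=\{x\in D_g:\chi(x)<1\}$ has measure at most $6\eta$. Let $\theta=\chi g$, extended by zero, and let $\theta_b$ be its projection onto $\mathcal H_b$. The following lemma is proved in Appendix C.

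\begin{lemma}\label{lem:tail}
On $\mathcal E$, $\ (2\pi)^{-1}\int_{|\omega|\ge h^{-1/2}}|\omega|^{2p}|\mathcal F\theta(\omega)|^2d\omega\le Q+o(1)$.
\end{lemma}

The nonlinearity is controlled by the next lemma. Put
\[
\rho_b=\eta^2h^p\{1+(\Omega_bh)^{3/2}\}=\eta(\eta h^p+\tau_b).
\]

\begin{lemma}\label{lem:linear}
On $\mathcal E$, uniformly in $b\le B$ and in unit vectors $e\in\mathcal H_b$,
\[
\|\theta_b-P_b-A_b\delta\|_2\preceq\rho_b,\qquad \|\Lambda_{\chi e}\|_2\preceq\sqrt n\,\rho_b .
\]
In particular, $\|A_bv\|_2\preceq\sqrt n\,\rho_b\|v\|_2$.
\end{lemma}

\begin{proof}
Write $\Omega=\Omega_b$ and $\phi=\chi e$. Since $\|e^{(m)}\|_2\le\Omega^m$ and $\|\chi^{(m)}\|_\infty\le C\eta^{-m}\le C\Omega^m$, we have $\|\phi^{(m)}\|_2\le C\Omega^m$ for $m\le3$. For $m\le2$, let $\phi_m(x)=\sup_{|y-x|\le1/\Omega}|\phi^{(m)}(y)|$. Sobolev's inequality gives
\[
\phi_m(x)^2\le C\int_{|y-x|\le1/\Omega}\{\Omega\,\phi^{(m)}(y)^2+\Omega^{-1}\phi^{(m+1)}(y)^2\}\,dy .
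\]
Therefore
\begin{equation}\label{eq:max}
\|\phi_m\|_\infty\le C\Omega^{m+1/2},\qquad \int_0^1X'\phi_m(X)^2dt\le\|\phi_m\|_2^2\le C\Omega^{2m}.
\end{equation}
As $\Omega\le\eta^2n^{1/3}$, we have $\|\delta\|_\infty\le1/\Omega$. So $|\phi^{(m)}|\le\phi_m(X(t))$ on the segment between $X(t)$ and $\bar X(t)$.

By (\ref{eq:identity}), $R:=\langle\theta_b-P_b-A_b\delta,e\rangle=\Phi(\phi;X)-\Phi(\phi;\bar X)-\int\Lambda_\phi\delta$. We expand
\[
\Phi(\phi;X)-\Phi(\phi;\bar X)=\int(2\bar X'\delta'+\delta'^2)\phi(\bar X)+\int X'^2\{\phi(X)-\phi(\bar X)\}
\]
and integrate the term containing $2\bar X'\delta'$ by parts. There are no boundary terms, since $\chi$ vanishes at $\bar X(0)$ and $\bar X(1)$. Using $X'^2-\bar X'^2=2X'\delta'-\delta'^2$, we obtain
\[
R=\int\delta'^2\{\phi(\bar X)-\delta\phi'(\bar X)\}+2\int X'\delta\delta'\phi'(\bar X)
+\int X'^2\{\phi(X)-\phi(\bar X)-\delta\phi'(\bar X)\}.
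\]
By Taylor's formula, the Cauchy--Schwarz inequality and (\ref{eq:max}), the last two integrals are bounded in absolute value by
\[
C\|\delta\|_\infty(\Omega\|\delta'\|_2+\Omega^2\|\delta\|_2)\preceq\eta^2h^p(1+\Omega h)\le2\rho_b .
\]
The first is bounded by $\int\delta'^2(\phi_0+\phi_1/\Omega)(X)\,dt$. In Case I this is at most
\[
C\Omega^{1/2}\|\delta'\|_2^2\preceq h^{p-1/2}\,h^p(\Omega h)^{1/2}\le\rho_b .
\]
In Case II we have $X'\ge c_0$, so by (\ref{eq:max}) it is at most $C\|\delta'\|_4^2\preceq n^{-p/3}\le\rho_b$. This proves the first claim.

For the second claim, $\bar X'^4\preceq X'+\delta'^2$ by Proposition \ref{prop:pilot}(ii). So (\ref{eq:max}) gives $\|\Lambda_\phi\|_2^2\preceq\Omega\|\bar X''\|_2^2+\Omega^2+\Omega^3h^{2p}$. Since $1/n=h^{2p+3}$ and $\Omega\ge\eta^{-4}$,
\[
n^{-1}\|\Lambda_\phi\|_2^2\preceq h^{2p}\big\{(\Omega h)\,h^2\|\bar X''\|_2^2+(\Omega h)^3(\Omega^{-1}+h^{2p})\big\}\preceq\rho_b^2 .\qedhere
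\]
\end{proof}

\noindent{\it Reduction to a distance.}
Let $\mathcal V=\bigoplus_b\mathcal V_b$ and $\mu_{bm}=\langle\theta,e_{bm}\rangle$. Since $\hat\theta\in\mathcal V$,
\begin{equation}\label{eq:pyth}
\|\hat\theta-\theta\|_2^2=\dist(\theta,\mathcal V)^2+\sum_{b,m}\{\st(y_{bm},\tau_b)-\mu_{bm}\}^2 .
\end{equation}
The number of terms in the sum is $\preceq1$. Condition also on $\mathcal S_0$, which fixes the $e_{bm}$. We have $Y_i-\bar X(t_i)=\delta(t_i)+\varepsilon_i$, and
\begin{equation}\label{eq:bin}
\|[\delta(t_i)]_l-\delta\|_\infty\le w\|\delta'\|_\infty\preceq n^{-1/2},\qquad 0\le l\le2L .
\end{equation}
By Lemma \ref{lem:linear}, (\ref{eq:var}) and (\ref{eq:bin}), each of the $L$ independent variables defining $y_{bm}$ estimates $\mu_{bm}$ with bias and standard deviation $\preceq\rho_b$. By Chebyshev's inequality, each is within $\rho_b/\eta=\tau_b+\eta h^p$ of $\mu_{bm}$ with probability at least $3/4$. Hence, except with probability $n\exp(-L/8)$, the same is true of all the medians $y_{bm}$. By (\ref{eq:soft}), the sum in (\ref{eq:pyth}) is then at most
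\[
2\sum_{b,m}\{\min(\mu_{bm}^2,4\tau_b^2)+\eta^2h^{2p}\}.
\]
If $\Omega_b\le\eta^{-1/3}/h$, then $\tau_b^2\le\eta h^{2p}$. Over the remaining bands, $\sum\mu_{bm}^2\le\sum\|\theta_b\|_2^2\le C\eta^{2p/3}h^{2p}$ by Lemma \ref{lem:tail}. Thus the sum in (\ref{eq:pyth}) is $o(h^{2p})$.

\medskip\noindent{\it Choice of a score function.}
Fix $\epsilon>0$. The Fisher information satisfies
\[
I_\varepsilon=\sup\frac{\{\E\zeta'(\varepsilon_1)\}^2}{\E\zeta(\varepsilon_1)^2},
\]
where the supremum is over $\zeta\in C_c^1(\R)$ with nonzero denominator (Huber, 1981, Theorem 4.2). So there is a fixed $m$ for which $\zeta=\{\zeta_m-\E\zeta_m(\varepsilon_1)\}/\E\zeta_m'(\varepsilon_1)$ satisfies
\[
\E\zeta(\varepsilon_1)=0,\qquad\E\zeta'(\varepsilon_1)=1,\qquad\E\zeta(\varepsilon_1)^2\le I_\varepsilon^{-1}+\epsilon .
\]
Let $U=[\zeta(Y_i-\bar X(t_i))]_0$ and $Z_b=P_b+A_bU$. Then $Z_b\in\mathcal V_b$ once $L\ge m$.

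In what follows, expectations are over the subsample $\mathcal S_0$. The variable $\zeta(\varepsilon_i+\delta(t_i))$ has mean $\delta(t_i)+O(\|\delta\|_\infty^2)$ and variance at most $I_\varepsilon^{-1}+\epsilon+o(1)$. With (\ref{eq:bin}), this gives $\|\E U-\delta\|_\infty\preceq n^{-1/2}$. Put $\xi=U-\E U$. Lemma \ref{lem:linear} yields
\begin{equation}\label{eq:Z}
Z_b=\theta_b+A_b\xi+r_b,\qquad\|r_b\|_2\preceq\rho_b .
\end{equation}

Let $\Lambda_\omega$ denote $\Lambda_\phi$ for $\phi(x)=\chi(x)\exp(\ii\omega x)$. By Fourier inversion and Parseval's identity,
\[
\|A_b\xi\|_2^2=\frac1{2\pi}\int_{\Omega_{b-1}<|\omega|\le\Omega_b}\Big|\int_0^1\Lambda_\omega\xi\,dt\Big|^2d\omega .
\]
From the definition, $|\Lambda_\omega|^2\le\omega^2\bar X'^4+8\bar X''^2+C\eta^{-2}\bar X'^4$. By Proposition \ref{prop:pilot}, the last two terms have integral $o(h^{-2})$, and $\|\bar X'^4-X'^4\|_1=o(1)$. So (\ref{eq:var}) gives
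\begin{equation}\label{eq:noise}
\E\Big|\int_0^1\Lambda_\omega\xi\,dt\Big|^2\le\frac{\bar V\omega^2+o(h^{-2})}n,\qquad
\bar V:=(I_\varepsilon^{-1}+\epsilon)\int_0^1\frac{X'^4}f\,dt+\epsilon .
\end{equation}

\medskip\noindent{\it Choice of a filter.}
Let $\kappa=\kappa(Q,\bar V)$, which stays in a compact subset of $(0,\infty)$, and let $W=\kappa/h$. Note that $\Omega_0\le h^{-1/2}\le W\le\Omega_B$. Set $a_b=1$ if $\Omega_{b-1}<h^{-1/2}$, and $a_b=\{1-(\Omega_{b-1}/W)^p\}_+$ otherwise. Let $a(\omega)$ equal $a_b$ on band $b$, and $0$ for $|\omega|>\Omega_B$. Then
\[
0\le1-a(\omega)\le(|\omega|/W)^p\,\mathbf 1\{|\omega|\ge h^{-1/2}\},
\]
and $a(\omega)\le\{1-(|\omega|/W')^p\}_+$ for $|\omega|>2h^{-1/2}$, where $W'=(1+1/L)W$. Lemma \ref{lem:tail}, (\ref{eq:noise}) and (\ref{eq:Gamma}) give
\begin{align*}
\E\Big\|\theta-\sum_ba_b(\theta_b+A_b\xi)\Big\|_2^2
&=\frac1{2\pi}\int(1-a)^2|\mathcal F\theta|^2d\omega+\sum_ba_b^2\,\E\|A_b\xi\|_2^2\\
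&\le QW^{-2p}+\frac{\bar VW^3}{\pi n}\int_0^1y^2(1-y^p)^2dy+o(h^{2p})\\
&=h^{2p}\{\Gamma(Q,\bar V)+o(1)\}.
\end{align*}
If $a_b\ne0$, then $\Omega_b\le C/h$. Hence $\sum_ba_b^2\|r_b\|_2^2\preceq\eta^4h^{2p}$. Since $\sum_ba_bZ_b\in\mathcal V$, (\ref{eq:Z}) and Minkowski's inequality show that
\[
\E\dist(\theta,\mathcal V)^2\le h^{2p}\{\Gamma(Q,\bar V)+o(1)\}.
\]

\medskip\noindent{\it Conclusion.}
Truncation to $[0,L]$ does not increase the error once $L\ge c_1$. So, by Proposition \ref{prop:pilot}(iv),
\[
\|\hat g-g\|_{L^2(D_g)}\le\|\hat\theta-\theta\|_2+\|\bar g-g\|_{L^2(S)}=\|\hat\theta-\theta\|_2+o(h^p).
\]
On the two exceptional events the loss is at most $c_1L^2$, so they contribute at most $2c_1L^2n\exp(-L/8)=o(h^{2p})$ to the risk. Thus $\mathcal R_n(\hat g,g)\le h^{2p}\{\Gamma(Q,\bar V)+o(1)\}$. As $\epsilon\downarrow0$, $\Gamma(Q,\bar V)\to\Gamma(Q,V(g))$ uniformly in $g$. \qed

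\subsection*{Proof of Theorem \ref{thm:lower}}

Let $V=V(g_*)$, $D_*=D_{g_*}$ and $T_*(x)=\int_{x_0}^xdy/g_*(y)$. Fix $Q'\in(0,Q)$, $\epsilon\in(0,1)$ and an integer $N\ge2$, and put $\kappa=\kappa(Q',V)$. Constants in this proof may depend on these choices.

\medskip\noindent{\it The prior.}
Partition $D_*$ into intervals $K_m$ with centers $x_m$, $m\ge1$, and common length $(1+\epsilon)\ell$. Choose their number so that $W:=2\pi N/\ell$ satisfies $Wh\to\kappa$. Thus $\ell\asymp h$. Put $J_m=T_*(K_m)$ and
\[
v_m=\frac{g_*(x_m)^2\,|K_m|}{I_\varepsilon F(J_m)} .
\]
The $v_m$ are bounded. Since $|K_m|=g_*(x_m)|J_m|(1+o(1))$, Lebesgue's differentiation theorem gives $\sum_m|K_m|v_m\to V$. Equivalently,
\begin{equation}\label{eq:sumv}
N\sum_mv_m=\frac{WV}{2\pi(1+\epsilon)}(1+o(1)).
\end{equation}

Take a smooth $\varphi:\R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$ and has compact support in $\{|y|<(1+\epsilon)/2\}$. For $l\ge1$, let $\omega_l=2\pi l/\ell$ and
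\[
E_{l1}(y)=\frac{\sqrt2\,\varphi(y)\sin(2\pi ly)}{2\pi l},\qquad
E_{l2}(y)=-\frac{\sqrt2\,\varphi(y)\cos(2\pi ly)}{2\pi l}.
\]
The derivatives $E_{lk}'$ are orthonormal on $[-1/2,1/2]$. Define
\[
u(x)=\sum_m\sum_{l=1}^{N-1}\sum_{k=1}^2\alpha_{mlk}\,\ell^{1/2}E_{lk}\Big(\frac{x-x_m}\ell\Big),\qquad
T_\alpha=T_*+\frac u{g_*^2},\qquad g_\alpha=\frac1{T_\alpha'} .
\]
Let $\alpha_{mlk}=\sigma_{ml}\xi_{mlk}$, where
\[
\sigma_{ml}^2=n^{-1}v_m\omega_l^2\{(N/l)^p-1\}\le Ch^{2p+1}.
\]
The $\xi_{mlk}$ are i.i.d.\ with mean $0$ and variance $1$. They have a smooth, compactly supported density with Fisher information at most $1+\epsilon$. Such a density is obtained by smoothly truncating and rescaling the normal density.

\medskip\noindent{\it The prior concentrates on the class.}
On the support of the prior, $\|u^{(j)}\|_\infty\le C_jh^{p+1-j}$ for all $j\ge0$. So $g_\alpha$ is smooth, takes values in $(c_0,c_1)$, and satisfies $\|g_\alpha-g_*\|_\infty\le Ch^p$. Its trajectory is $X_\alpha=T_\alpha^{-1}$, which maps $J_m$ onto $K_m$ and has range $D_*$. With $z=(u/g_*^2)'$,
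\[
g_\alpha=g_*-u'+r,\qquad r=\frac{2ug_*'}{g_*}+\frac{g_*^3z^2}{1+g_*z}.
\]
The function $r$ is supported in the interior of $D_*$, and $\|r^{(j)}\|_\infty\le C_jh^{p+\min(p,1)-j}$. The interpolation inequality $|v|_{p,\R}\le\|v\|_2^{1-p/j}\|v^{(j)}\|_2^{p/j}$, valid for integers $j>p$, shows that
\begin{equation}\label{eq:r}
\|r\|_2=o(h^p),\qquad|r|_{p,\R}=o(1).
\end{equation}

The function $E_{l1}+\ii E_{l2}$ is a constant multiple of $\varphi(y)\exp(2\pi\ii ly)$. Taking Fourier transforms and using dominated convergence,
\[
\lambda_l:=(2\pi l)^{-2p}\big(|E_{l1}'|_{p,\R}^2+|E_{l2}'|_{p,\R}^2\big)\longrightarrow2\int\varphi^2\le2(1+\epsilon)\qquad\text{as }l\to\infty .
\]
By independence and (\ref{eq:sumv}), as $n\to\infty$,
\[
\E|u'|_{p,\R}^2=\sum_{m,l}\lambda_l\sigma_{ml}^2\omega_l^{2p}\longrightarrow
\frac{V\kappa^{2p+3}}{2\pi(1+\epsilon)}\cdot\frac1N\sum_{l<N}\lambda_l\Big(\frac lN\Big)^{p+2}\Big\{1-\Big(\frac lN\Big)^p\Big\}.
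\]
By (\ref{eq:Q}), the right side has a limit of at most $Q'$ as $N\to\infty$. We take $N$ so large that it is less than $Q$.

Write $|u'|_{p,\R}^2=\alpha^TG\alpha$, where $G$ is symmetric of dimension $O(1/h)$. The $K_m$ have disjoint interiors, so $\|u^{(j+1)}\|_2\le C_jh^{-j}\|\alpha\|$ for every vector $\alpha$. By interpolation, $\|G\|\le Ch^{-2p}$. Hence
\[
\operatorname{Var}(\alpha^TG\alpha)\le Ch^{4p+2}\operatorname{tr}(G^2)\le Ch .
\]
Together with (\ref{eq:r}), this shows that $g_\alpha\in\mathcal G(g_*,Q)$ with prior probability tending to one.

Given an estimator $\tilde g$, truncate it pointwise to $[g_*-Ch^p,g_*+Ch^p]$. At every $g_\alpha$ this does not increase the loss, and it makes the loss $O(h^{2p})$. So the maximal risk in the theorem is at least the Bayes risk of the truncated estimator, minus $o(h^{2p})$. Apply (\ref{eq:r}), and then Bessel's inequality on the intervals $[x_m-\ell/2,x_m+\ell/2]$. The Bayes risk is at least
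\[
\sum_{m,l,k}\E(\tilde\alpha_{mlk}-\alpha_{mlk})^2-o(h^{2p}),
\]
where the $\tilde\alpha_{mlk}$ are the Fourier coefficients of $g_*-\tilde g$ on these intervals.

\medskip\noindent{\it The Bayes risk.}
Differentiating $T_\alpha(X_\alpha(t))=t$ gives
\[
\frac{\partial X_\alpha(t)}{\partial\alpha_{mlk}}=-\frac{g_\alpha(x)}{g_*(x)^2}\,\ell^{1/2}E_{lk}\Big(\frac{x-x_m}\ell\Big),\qquad x=X_\alpha(t).
\]
This vanishes unless $t\in J_m$. As a function of $\alpha_{mlk}$, $X_\alpha(t)$ solves a smooth scalar autonomous equation, so it is monotone. The likelihood is therefore absolutely continuous in each coordinate.

The Fisher information for $\alpha_{mlk}$ is $I_{mlk}(\alpha)=I_\varepsilon\sum_i(\partial X_\alpha(t_i)/\partial\alpha_{mlk})^2$. By {\bf A2}, $J_m$ contains $nF(J_m)(1+o(1))$ design points. Since $E_{l1}^2+E_{l2}^2\le2/(2\pi l)^2$, we get, uniformly on the support of the prior,
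\[
I_{ml1}+I_{ml2}\le(1+o(1))\frac{2nI_\varepsilon F(J_m)}{g_*(x_m)^2\,\ell\,\omega_l^2}=(1+o(1))\frac{2(1+\epsilon)n}{v_m\omega_l^2}.
\]
The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk for a scalar parameter from below by the reciprocal of the sum of the mean Fisher information and the information of the prior. We apply it to each coordinate with the others fixed, and use the convexity of $x\mapsto1/x$. This gives
\[
\sum_{k=1}^2\E(\tilde\alpha_{mlk}-\alpha_{mlk})^2\ge\frac{2-o(1)}{1+\epsilon}\Big(\frac n{v_m\omega_l^2}+\frac1{\sigma_{ml}^2}\Big)^{-1}
=\frac{2-o(1)}{1+\epsilon}\cdot\frac{v_m\omega_l^2}n\Big\{1-\Big(\frac lN\Big)^p\Big\}.
\]
Summing over $m$ and $l$ and using (\ref{eq:sumv}), the lower limit in the theorem is at least
\[
\frac{V\kappa^3}{\pi(1+\epsilon)^2}\cdot\frac1N\sum_{l<N}\Big(\frac lN\Big)^2\Big\{1-\Big(\frac lN\Big)^p\Big\}.
\]
Let $N\to\infty$, then $\epsilon\downarrow0$ and $Q'\uparrow Q$, and use (\ref{eq:Gamma}). \qed

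\subsection*{Proof of Theorem \ref{thm:impossible}}

Fix a smooth, compactly supported $\varphi:\R\to[0,1]$ that equals $1$ near $0$. Put $\varphi_N=N^{-1}\sum_{j=N+1}^{2N}\varphi(2^j\cdot)$. Then $\varphi_N=1$ near $0$, and its support shrinks to $\{0\}$. Moreover, $|\varphi_N|_{p,\R}\to0$. For $p<1/2$ this follows by scaling. For $p=1/2$, the inner product of the terms $j\le j'$ is bounded by
\[
2^{-j-j'}\int|\omega|\,|\mathcal F\varphi(2^{-j}\omega)|\,|\mathcal F\varphi(2^{-j'}\omega)|\,d\omega\le C2^{j-j'},
\]
so that $|\varphi_N|_{1/2,\R}^2\le C/N$.

Divide $[x_0,x_0+c_1/2]$ into $M$ equal cells with centers $x_m$. Let
\[
g_1=c_1\Big\{1-a\sum_{m=1}^M\varphi_N(\cdot-x_m)\Big\},\qquad0\le a<1 .
\]
Take $N$ so large that the bumps lie inside their cells, their supports have total length at most $1/M$, and $|g_1|_{p,D}^2\le Q$ for all such $a$. The time needed to cross a cell is continuous in $a$. It equals $1/(2M)$ at $a=0$ and tends to infinity as $a\uparrow1$. Choose $a$ to make it $1/M$.

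The trajectories of $g_1$ and of $g_2\equiv c_1/2$ then agree at all multiples of $1/M$. So they have the same range and differ by at most $c_1/(2M)$. Let $M\to\infty$ with $n$ fixed. The noise has a density, so the total variation distance $\mathrm{TV}$ between the two laws of the data tends to zero. The squared $L^2$ distance $d^2$ between $g_1$ and $g_2$ on the common range tends to $c_1^3/8$. The two losses of any estimator sum to at least $d^2/2$. Hence its larger risk is at least $d^2(1-\mathrm{TV})/4$, which tends to $c_1^3/32$. \qed

\section{Discussion}\label{sec:discussion}

The local risk depends on the trajectory and the design only through $\int X'^4/f$. For positive $g$, the Cauchy--Schwarz inequality gives
\[
\int_0^1\frac{X'^4}f\,dt\ge\Big(\int_0^1X'^2dt\Big)^2=\Big(\int_{D_g}g\,dx\Big)^2,
\]
with equality exactly when $f\propto X'^2$. Thus the locally optimal design samples in proportion to the squared speed. Periods of slow motion contribute little to the constant, which explains why zeros of $g$ are harmless for $p>1/2$. For $p\le1/2$, very narrow dips of $g$ can delay the trajectory at almost no cost in the seminorm, and a fast trajectory with many pauses cannot be told from a slow one.

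Our results concern a new estimator. We do not determine the asymptotic constant of the least squares estimator of Paul, Peng and Burman (2016). The sequences $L$ and $\eta$ were chosen to keep the proofs short, and we make no claim about performance at moderate sample sizes. Exact constants for systems of dimension greater than one are not addressed here.

\section{Appendix}

We use the following standard facts about Sobolev spaces on an interval (see Triebel, 1983). First, $\|v\|_{H^p(D)}\le C(\|v\|_2+|v|_{p,D})$. In particular, $\mathcal G(g_*,Q)$ is bounded in $H^p(D)$. Second, for $p>1/2$ and $0\le\sigma\le p$, multiplication maps $H^p(D)\times H^\sigma(D)$ boundedly into $H^\sigma(D)$. Third, if $v_K$ is the mean of $v$ on an interval $K$, then
\begin{align}
\int_K(v-v_K)^2&\le C|K|^{2\sigma}|v|_{\sigma,K}^2,&&0\le\sigma\le1,\label{eq:poincare}\\
(\osc_Kv)^2&\le C|K|^{2\sigma-1}|v|_{\sigma,K}^2,&&1/2<\sigma\le1,\label{eq:morrey}
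\end{align}
where $\osc_Kv=\sup_Kv-\inf_Kv$.

\subsection*{Appendix A: Smoothness of the trajectory}

\begin{lemma}\label{lem:smooth}
Under {\bf A1}, for $g\in\mathcal G(g_*,Q)$, the coefficients $\beta_{jk}=\int X\psi_{jk}$ satisfy
\[
\max_k|\beta_{jk}|\preceq2^{-3j/2},\qquad\sum_k\beta_{jk}^2\preceq2^{-2j(p+1)},
\]
uniformly in $j\ge j_0$.
\end{lemma}

\begin{proof}
Level $j_0$ is immediate, since $X$ is bounded and $2^{j_0}\le\log n$. For $j>j_0$, the first bound holds because $X$ is Lipschitz and $\int\psi_{jk}=0$.

For the second bound, recall that $p=\nu+s$. In Case I, put $q_0=g$ and $q_m=gq_{m-1}'$ for $1\le m\le\nu$. By the multiplication property, $q_m$ is bounded in $H^{p-m}(D)$. The chain rule for an absolutely continuous function composed with the monotone Lipschitz function $X$ gives $X^{(m+1)}=q_m(X)$.

For an interval $J\subset[0,1]$, let $K=X(J)$, so that $|K|\le c_1|J|$. We claim that
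\begin{equation}\label{eq:local}
\inf_c\int_J(X^{(\nu+1)}-c)^2dt\le C|J|^{2s}\mathcal N(K),
\end{equation}
where the numbers $\mathcal N(K)$ sum to at most $C$ over any family of intervals with disjoint interiors. If $|K|=0$, the left side vanishes. Otherwise there are three cases.

In Case II, $\int_J(g(X)-g_K)^2dt\le c_0^{-1}\int_K(g-g_K)^2dx$. So (\ref{eq:poincare}) gives the claim with $\mathcal N(K)=|g|_{s,K}^2$.

If $s>1/2$, the left side of (\ref{eq:local}) is at most $|J|(\osc_Kq_\nu)^2$. So (\ref{eq:morrey}) gives the claim with $\mathcal N(K)=|q_\nu|_{s,K}^2$.

Finally, let $\nu\ge1$ and $s\le1/2$. Put $q=q_{\nu-1}'$, which is bounded in $H^s(D)$, and write $q_\nu=g(q-q_K)+q_Kg$. By a change of variables and (\ref{eq:poincare}),
\[
\int_Jg(X)^2(q(X)-q_K)^2dt=\int_Kg\,(q-q_K)^2dx\le C|J|^{2s}|q|_{s,K}^2 .
\]
Also,
\[
|J|\,q_K^2(\osc_Kg)^2\le|J|\int_Kq^2\int_Kg'^2\le C|J|^{2s}\int_Kq^2 .
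\]
The claim follows with $\mathcal N(K)=|q|_{s,K}^2+\int_Kq^2$.

By (\ref{eq:local}) and $\nu+1$ applications of Poincar\'e's inequality, there is a polynomial of degree at most $\nu+1$ whose squared $L^2(J)$ distance from $X$ is at most $C|J|^{2p+2}\mathcal N(X(J))$. Since $r>\nu+1$ for large $n$, we get $\beta_{jk}^2\le C|J_{jk}|^{2p+2}\mathcal N(X(J_{jk}))$. The intervals of one level can be split into at most $C_r$ families of disjoint intervals. Summing over $k$ completes the proof.
\end{proof}

\subsection*{Appendix B: Proof of Proposition \ref{prop:pilot}}

For $1\le l\le L$, the variable $\int\psi_{jk}[Y_i]_l$ estimates $\beta_{jk}$ with bias at most $c_1w$. By (\ref{eq:var}), its standard deviation is at most $CL/\sqrt n$. So it is within $L^2/\sqrt n$ of $\beta_{jk}$ with probability at least $3/4$. Let $\mathcal E$ be the event that all the medians in Step 1 are within $L^2/\sqrt n$ of their targets. A union bound gives the stated probability.

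Write $\delta=\sum_j\delta_j$, with $\delta_j=\sum_kd_{jk}\psi_{jk}$. On $\mathcal E$, (\ref{eq:soft}) gives $|d_{jk}|\le|\beta_{jk}|$ and $|d_{jk}|\preceq n^{-1/2}$ when $2^j\le n^{1/3}$. At finer levels $d_{jk}=\beta_{jk}$, and the same bounds follow from Lemma \ref{lem:smooth}. Hence, for $m=0,1$,
\begin{align}
\|\delta_j^{(m)}\|_\infty&\preceq2^{j(m+1/2)}\min\{n^{-1/2},\,2^{-3j/2},\,2^{-j(p+1)}\},\label{eq:levelsup}\\
\|\delta_j^{(m)}\|_2&\preceq2^{jm}\min\{2^{j/2}n^{-1/2},\,2^{-j(p+1)}\}.\label{eq:level2}
\end{align}
In particular, $\sum_j\delta_j'$ converges to $\delta'$ in $L^2$, and uniformly in Case I.

\medskip\noindent{\it Parts (i)--(iii).}
Summing (\ref{eq:levelsup}) and (\ref{eq:level2}), with the sums split at $2^j=n^{1/3}$ or at $2^j=1/h$, gives (i).

The coefficients of $\bar X$ are bounded in absolute value by the $|\beta_{jk}|$, and $\bar X$ has $O(\log n)$ levels. So Lemma \ref{lem:smooth} gives $\|\bar X'\|_\infty\preceq1$ and
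\[
\|\bar X''\|_2\preceq\sum_{2^j\le n^{1/3}}2^{j(1-p)}\preceq n^{(1-p)_+/3}.
\]
Since $(1-p)_+(2p+3)<3$ for all $p>0$, (ii) follows.

For (iii), we have
\[
\|\delta_j'\|_4^2\le\|\delta_j'\|_\infty\|\delta_j'\|_2\preceq\min(2^{3j/2}n^{-1/2},1)\,2^{-jp}.
\]
For $p\le1/2$ this bound decreases geometrically on both sides of $2^j=n^{1/3}$. Thus $\|\delta'\|_4\preceq n^{-p/6}$.

\medskip\noindent{\it Part (iv).}
Let $\Delta=\|\delta\|_\infty$. For $x\in D_g$ we have $|\bar X(\bar T(x))-x|\le\Delta$, and hence $|X(\bar T(x))-x|\le2\Delta$. Put $T=\bar T$ in Case I, and $T=X^{-1}$ in Case II. We first show that
\begin{equation}\label{eq:transfer}
\|\bar g-g+\delta'\circ T\|_{L^2(D_g)}=o(h^p).
\end{equation}

In Case I, the function in (\ref{eq:transfer}) is $g(X(\bar T(x)))-g(x)$. It is bounded by the oscillation of $g$ on $D\cap[x-2\Delta,x+2\Delta]$. Let $\sigma=\min(p,1)$. By (\ref{eq:morrey}) and Fubini's theorem, its $L^2$ norm is at most $C\Delta^\sigma$. By (i), this is $\preceq n^{-p/3}$ if $p\le1$, and $\preceq h^{p+1/2}$ if $p>1$.

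In Case II, the function is $\bar X'(\bar T(x))-\bar X'(T(x))$ almost everywhere, and $|\bar T-T|\le2\Delta/c_0$. It is therefore bounded by the integral of $|\bar X''|$ over the times within $2\Delta/c_0$ of $T(x)$. Its $L^2$ norm is at most $C\Delta\|\bar X''\|_2\preceq n^{-p/3}$. This proves (\ref{eq:transfer}).

It remains to bound $\|\delta'\|_{L^2(\mu)}$, where $\mu$ is the image under $T$ of Lebesgue measure on $S$. The total mass of $\mu$ is at most $6\eta$. For every interval $J$, we have $\mu(J)\le c_1|J|+4\iota\Delta$, where $\iota=1$ in Case I and $\iota=0$ in Case II. From (\ref{eq:levelsup}) and Lemma \ref{lem:smooth} we obtain the two bounds
\begin{align*}
\|\delta_j'\|_{L^2(\mu)}^2&\preceq\eta\,2^{3j}/n,\\
\|\delta_j'\|_{L^2(\mu)}^2&\preceq2^{3j}\sum_kd_{jk}^2\,\mu(J_{jk})\preceq2^{-2jp}(1+\iota\,2^jn^{-1/3}).
\end{align*}
Use the first for $2^j\le\eta^{-1/6}/h$ and the second for the remaining levels. Since $\iota=1$ only when $p>1/2$, the resulting series converges, and
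\[
\|\delta'\|_{L^2(\mu)}\preceq h^p\big\{\eta^{1/4}+\eta^{p/6}+(n^{-1/3}/h)^{1/2}\big\}.
\]
This is $o(h^p)$. \qed

\subsection*{Appendix C: Proof of Lemma \ref{lem:tail}}

Let $v=g-g_*$ and $q=v^{(\nu)}$. By Leibniz' rule, $\theta^{(\nu)}=\chi q+r$, where
\[
r=(\chi g_*)^{(\nu)}+\sum_{m=1}^\nu\binom\nu m\chi^{(m)}v^{(\nu-m)},\qquad\|r'\|_2\le C\eta^{-\nu-1}.
\]
Since $s<1$,
\[
\int_{|\omega|\ge h^{-1/2}}|\omega|^{2s}|\mathcal Fr|^2d\omega\le Ch^{1-s}\eta^{-2\nu-2}=o(1).
\]
So it suffices to prove that
\begin{equation}\label{eq:tailq}
\frac1{2\pi}\int_{|\omega|\ge h^{-1/2}}|\omega|^{2s}|\mathcal F(\chi q)|^2d\omega\le Q+o(1).
\end{equation}
If $s=0$, this follows from $\|\chi q\|_2^2\le Q$.

If $s>0$, let $\ell=h^{1/4}$. By Parseval's identity,
\[
H:=\gamma_s\iint_{|x-y|<\ell}\frac{\{(\chi q)(x)-(\chi q)(y)\}^2}{|x-y|^{1+2s}}\,dx\,dy
=\frac1{2\pi}\int|\omega|^{2s}|\mathcal F(\chi q)|^2\,k(\ell|\omega|)\,d\omega ,
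\]
where $k(y)=\gamma_s\int_{|z|<y}|\exp(\ii z)-1|^2|z|^{-1-2s}dz$ increases to $1$ as $y\to\infty$. As $\ell h^{-1/2}\to\infty$, the left side of (\ref{eq:tailq}) is at most $(1+o(1))H$.

Since $\ell<\eta/2$, only pairs $x,y\in D$ contribute to $H$. For these pairs,
\[
|(\chi q)(x)-(\chi q)(y)|\le|q(x)-q(y)|+C\eta^{-1}|x-y|\,|q(y)| .
\]
By Minkowski's inequality, $\sqrt H\le\sqrt Q+C\eta^{-1}\ell^{1-s}\|q\|_{L^2(D)}=\sqrt Q+o(1)$. \qed

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Bickel, P. J. (1982). On adaptive estimation. {\it Ann. Statist.} {\bf 10}, 647--671.
\item Cavalier, L. and Tsybakov, A. (2002). Sharp adaptation for inverse problems with random noise. {\it Probab. Theory Related Fields} {\bf 123}, 323--354.
\item Cohen, A., Daubechies, I. and Vial, P. (1993). Wavelets on the interval and fast wavelet transforms. {\it Appl. Comput. Harmon. Anal.} {\bf 1}, 54--81.
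\item Donoho, D. L. (1995). De-noising by soft-thresholding. {\it IEEE Trans. Inform. Theory} {\bf 41}, 613--627.
\item Efromovich, S. (1996). On nonparametric regression for IID observations in a general setting. {\it Ann. Statist.} {\bf 24}, 1126--1144.
\item Efromovich, S. and Pinsker, M. (1984). Learning algorithm for nonparametric filtering. {\it Autom. Remote Control} {\bf 45}, 1434--1440.
\item Efromovich, S. and Pinsker, M. (1996). Sharp-optimal and adaptive estimation for heteroscedastic nonparametric regression. {\it Statist. Sinica} {\bf 6}, 925--942.
\item Galtchouk, L. and Pergamenshchikov, S. (2010). Adaptive asymptotically efficient estimation in heteroscedastic nonparametric regression. arXiv:1002.1537.
\item Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. {\it Bernoulli} {\bf 1}, 59--79.
\item Golubev, G. K. (1991). Local asymptotic normality in problems of nonparametric estimation of functions, and lower bounds for quadratic risks. {\it Theory Probab. Appl.} {\bf 36}, 152--157.
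\item Golubev, G. K. and Nussbaum, M. (1990). A risk bound in Sobolev class regression. {\it Ann. Statist.} {\bf 18}, 758--778.
\item Huber, P. J. (1981). {\it Robust Statistics}. Wiley.
\item Liu, Y., Chang, X. and Hu, Q. (2026). Minimax estimation of linear functionals in the Darcy inverse problem. arXiv:2611.01290.
\item Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. {\it Ann. Probab.} {\bf 18}, 1269--1283.
\item Nemirovski, A. (2000). Topics in non-parametric statistics. In {\it Lecture Notes in Mathematics} {\bf 1738}. Springer.
\item Nemirovsky, A. S. and Yudin, D. B. (1983). {\it Problem Complexity and Method Efficiency in Optimization}. Wiley.
\item Nickl, R., van de Geer, S. and Wang, S. (2020). Convergence rates for penalized least squares estimators in PDE constrained regression problems. {\it SIAM/ASA J. Uncertain. Quantif.} {\bf 8}, 374--413.
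\item Paul, D., Peng, J. and Burman, P. (2016). Nonparametric estimation of dynamics of monotone trajectories. {\it Ann. Statist.} {\bf 44}, 2401--2432. arXiv:1408.5339.
\item Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. {\it Probl. Inf. Transm.} {\bf 16}, 120--133.
\item Ray, K. and Schmidt-Hieber, J. (2016). Minimax theory for a class of non-linear statistical inverse problems. {\it Inverse Problems} {\bf 32}, 065003.
\item Sch\"otz, C. (2024). Nonparametric estimation of ordinary differential equations: snake and stubble. arXiv:2407.14989.
\item Sch\"otz, C. and Siebel, M. (2024). Lower bounds for nonparametric estimation of ordinary differential equations. arXiv:2407.14993.
\item Triebel, H. (1983). {\it Theory of Function Spaces}. Birkh\"auser.
\end{list}}

\end{document}
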